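\documentclass[12pt,a4paper]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\fq}{{\mathbb F}_{q}}
\newcommand{\fqq}{{\mathbb F}_{q^2}}
\newcommand{\ftwo}{{\mathbb F}_{2}}
\newcommand{\ffour}{{\mathbb F}_{4}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\DDT}{{\rm DDT}}
\newcommand{\BCT}{{\rm BCT}}
\newcommand{\uc}{\underline{c}}
\newcommand{\ffc}{f_{\underline{c}}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\te}{\theta}

\begin{document}

\title{A short proof of a theorem on permutation quadrinomials and $4$-uniform BCT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract:}
Li, Xiong and Zeng found conditions under which certain quadrinomials permute the field of size $2^{2m}$, $m$ odd, and decided which of these permutations have boomerang uniformity $4$. We give a short and self-contained proof of their theorem. The parameters in the conditions are read off from $C^*C$ and $CC^*$, where $C$ is the $2\times 2$ matrix of coefficients, and the identity $C(C^*C)=(CC^*)C$ reduces the quadrinomial to a power function.
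}
\end{quote}

\section{Introduction} \label{sec1}

\subsection{Background}

The nonlinear layer of a block cipher is usually built from small permutations called S-boxes. We regard an S-box as a permutation $F$ of a finite vector space $V$ over $\ftwo$. Its resistance to the differential attack \cite{BS} and to the boomerang attack \cite{Wagner} is measured by two tables indexed by $a,b\in V$, the Difference Distribution Table and the Boomerang Connectivity Table \cite{CHP}:
\begin{align*}
\DDT_F(a,b)&=\#\left\{x\in V: F(x)+F(x+a)=b\right\},\\
\BCT_F(a,b)&=\#\left\{x\in V: F^{-1}(F(x)+b)+F^{-1}(F(x+a)+b)=a\right\}.
\end{align*}
Their largest entries with $a,b\neq 0$ are the differential uniformity $\delta(F)$ \cite{Nyberg} and the boomerang uniformity $\beta(F)$ \cite{BC} respectively. A designer wants both to be small, and in even dimension few permutations with $\beta(F)\le 4$ are known.

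Li, Xiong and Zeng \cite{LXZ} described a large class of quadrinomial permutations with $\beta(F)=4$, which includes those arising from the butterfly structure \cite{LLHQ,LHXZ}. Their proof solves the difference equation of the quadrinomial directly. It relies on a solvability criterion from \cite{LHXZ}, a separate analysis of degenerate differences, and a series of identities verified by expansion.

The permutations of this shape were later classified by G\"olo\u{g}lu \cite{Gologlu} and by Ding and Zieve \cite{DZ}. Each is linearly equivalent to a Gold function or to a pair of Gold functions over the subfield of index two (see \cite[Theorem 2.2]{LX} for a precise statement). Chan and Xiong \cite{CX} obtained another proof of this fact from a classification of such quadrinomials under linear equivalence. These works give a second route to the theorem of \cite{LXZ}, in which the work lies in passing from the conditions on the coefficients to the normal forms. In \cite{DZ} this is done through the ramification of an associated rational function, whose degree may be $2^k+1$ or $2^k-1$ in the notation below.

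The purpose of this paper is to make that passage by multiplying two $2\times 2$ matrices in both orders. One argument yields both normal forms and tells which of them occurs. The resulting proof uses only linear algebra and basic properties of finite fields.

\subsection{Statement of the main result}

Fix coprime odd positive integers $m$ and $k$, and put $n=2m$, $q=2^m$ and $Q=2^k$. We write $\ol{x}=x^q$ for $x\in\fqq$, and $\Tr_d^l$ for the trace from ${\mathbb F}_{2^l}$ to ${\mathbb F}_{2^d}$. To $\uc=(c_0,c_1,c_2,c_3)\in\fqq^{\,4}$ we attach the function
\begin{equation*}
\ffc(x)=c_0\ol{x}^{Q+1}+c_1\ol{x}^{Q}x+c_2\ol{x}x^{Q}+c_3x^{Q+1}
\end{equation*}
on $\fqq$ and the parameters
\begin{align*}
\te_1&=c_0\ol{c}_0+c_1\ol{c}_1+c_2\ol{c}_2+c_3\ol{c}_3, & \te_2&=\ol{c}_0c_1+\ol{c}_2c_3,\\
\te_3&=c_0\ol{c}_2+c_1\ol{c}_3, & \te_4&=c_1\ol{c}_1+c_2\ol{c}_2.
\end{align*}
(In the arXiv version of \cite{LXZ}, the term $c_2\ol{c}_2$ of $\te_4$ is misprinted as $c_4\ol{c}_4$.) Note that $\te_1,\te_4\in\fq$. Let
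\begin{align*}
\Gamma&=\left\{\uc\in\fqq^{\,4}: \te_1\ne 0,\ \Tr_1^m\left(\frac{\te_4}{\te_1}\right)=1,\ \left(\frac{\te_2}{\te_1}\right)^{Q}=\frac{\ol{\te}_3}{\te_1}\right\},\\
\Gamma_i&=\left\{\uc\in\Gamma: \Tr_1^m\left(\frac{\te_2\ol{\te}_2}{\te_1^2}\right)=i\right\},\qquad i=0,1.
\end{align*}

\begin{thm}[\cite{LXZ}] \label{mainthm}
With this notation, the following hold.
\begin{enumerate}
\item[(1)] For $\uc\in\Gamma$, the function $\ffc$ permutes $\fqq$.
\item[(2)] For $\uc\in\Gamma_0$, we have $\beta(\ffc)=\delta(\ffc)=4$.
\item[(3)] For $\uc\in\Gamma_1$, we have $\beta(\ffc)\ge\delta(\ffc)=2^{m+1}$.
\end{enumerate}
\end{thm}

\begin{remark}
We show that $\ffc$ is linearly equivalent to the power function $x^{2^{m+k}+1}$, taken on the field $\fqq$ if $\uc\in\Gamma_0$ and on the ring $\fq\times\fq$ if $\uc\in\Gamma_1$. This also gives the exact value $\beta(\ffc)=2^n$ in (3). These are the known normal forms mentioned above, and our contribution is their derivation. The converse of (1), proved in \cite{DZ}, is not part of Theorem \ref{mainthm} and is not treated here.
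\end{remark}

\begin{remark}
Some ingredients have appeared before. The element $\xi$ and the map $T$ of Section \ref{sec3} come from \cite[Section 3]{LXZ}. There $T$ is called $\eta$, is defined for $\uc\in\Gamma_0$, and serves to list the solutions of a difference equation. Ding and Zieve \cite[Section 3]{DZ} interpret the last condition in $\Gamma$ as the proportionality of two quadratic polynomials, which is the closest antecedent of our comparison of two matrices. Viewing a $2\times2\times2$ array as the multiplication of a quadratic ring, as we do in Section \ref{sec4} with a Frobenius twist, is familiar from the work of Bhargava \cite{Bhargava}. Finally, the properties of Gold functions in Section \ref{sec5} are known \cite{BC,Gold,Nyberg}, and we prove them for completeness.
\end{remark}

Section \ref{sec2} contains two elementary lemmas. In Section \ref{sec3} we translate the conditions on $\uc$ into matrix identities, and in Section \ref{sec4} we use these to reduce $\ffc$ to a power function. Parts (1), (3) and (2) of Theorem \ref{mainthm} are then deduced in Section \ref{sec5}.

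\section{Preliminaries} \label{sec2}

Maps $F:V\to V$ and $G:W\to W$ are \emph{linearly equivalent} if $F\circ L_1=L_2\circ G$ for some additive bijections $L_1,L_2:W\to V$. Then $F$ is a permutation if and only if $G$ is. In that case the entries of the two tables of $F$ at $(L_1(a),L_2(b))$ equal those of $G$ at $(a,b)$, so $\delta(F)=\delta(G)$ and $\beta(F)=\beta(G)$.

\begin{lem}[\cite{CHP,LQSL}] \label{lem-bct}
If $F$ permutes $V$, then $\BCT_F(a,b)$ is the number of pairs $(x,z)\in V^2$ with
\begin{equation} \label{2:bct}
F(x)+F(x+z)=b,\qquad F(x+a)+F(x+a+z)=b.
\end{equation}
In particular $\beta(F)\ge\delta(F)$.
\end{lem}

\begin{proof}
The equations say that $x+z=F^{-1}(F(x)+b)$ and $x+a+z=F^{-1}(F(x+a)+b)$. Eliminating $z$ gives the equation that defines $\BCT_F(a,b)$. The number of pairs with $z=a$ is $\DDT_F(a,b)$.
\end{proof}

\begin{lem} \label{lem-xi}
If $t\in\fq$ and $\Tr_1^m(t)=1$, then there is $\xi\in\fqq$ such that
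\[\xi^Q=\xi+t,\qquad \ol{\xi}=\xi+1,\qquad \Tr_1^m(\xi\ol{\xi})=1.\]
\end{lem}

\begin{proof}
Since $\gcd(m,k)=1$, the additive map $u\mapsto u^Q+u$ on $\fq$ has kernel $\ftwo$, so its image is the whole hyperplane of elements of trace $0$. As $\Tr_1^m(1)=1$, we can pick $u\in\fq$ with $u^Q+u=t+1$. Let $\omega\in\ffour\setminus\ftwo$. Then $\omega^Q=\ol{\omega}=\omega+1$ because $k$ and $m$ are odd. So $\xi=u+\omega$ satisfies the first two equations, and $\xi\ol{\xi}=u^2+u+1$ has trace $1$.
\end{proof}

\section{Some identities} \label{sec3}

For $x,y\in\fqq$ put
\[
C=\begin{pmatrix} c_3&c_2\\ c_1&c_0\end{pmatrix},\qquad
S(x,y)=\begin{pmatrix} x^Q&\ol{x}^Q\end{pmatrix} C\begin{pmatrix} y\\ \ol{y}\end{pmatrix}.
\]
Then $\ffc(x)=S(x,x)$. The map $S$ is additive in each variable, and $S(ux,vy)=u^Qv\,S(x,y)$ for $u,v\in\fq$. Let $C^*$ be the conjugate transpose of $C$, and let $d=c_1\ol{c}_1+c_3\ol{c}_3$. By the definition of the $\te_j$,
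\begin{equation} \label{3:gram}
C^*C=\begin{pmatrix} d&\ol{\te}_2\\ \te_2&d+\te_1\end{pmatrix},\qquad
CC^*=\begin{pmatrix} d+\te_4&\ol{\te}_3\\ \te_3&d+\te_4+\te_1\end{pmatrix}.
\end{equation}

\begin{lem} \label{lem-T}
Let $\uc\in\Gamma_i$. There is a non-scalar endomorphism $T$ of the $\fq$-vector space $\fqq$ such that
\begin{enumerate}
\item[(1)] $S(T(x),y)=S(x,T(y))$ for all $x,y\in\fqq$;
\item[(2)] $T^2+T=1+i$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\xi$ from Lemma \ref{lem-xi} with $t=\te_4/\te_1$, and put $s=\te_2/\te_1$ and $\lambda=\xi+d/\te_1$. Since $\xi+\te_4/\te_1=\xi^Q$ and $\ol{\te}_3/\te_1=s^Q$, we get from \eqref{3:gram}
\begin{equation} \label{3:N}
N:=\frac{C^*C}{\te_1}+\lambda I=\begin{pmatrix} \xi&\ol{s}\\ s&\ol{\xi}\end{pmatrix},\qquad
N':=\frac{CC^*}{\te_1}+\lambda I=\begin{pmatrix} \xi^Q&s^Q\\ \ol{s}^Q&\ol{\xi}^Q\end{pmatrix}.
\end{equation}
Define $T(x)=\xi x+\ol{s}\,\ol{x}$. This map is $\fq$-linear, and it is not a scalar because $\xi\notin\fq$. By \eqref{3:N},
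\[
\begin{pmatrix} T(y)\\ \ol{T(y)}\end{pmatrix}=N\begin{pmatrix} y\\ \ol{y}\end{pmatrix},\qquad
\begin{pmatrix} T(x)^Q&\ol{T(x)}^Q\end{pmatrix}=\begin{pmatrix} x^Q&\ol{x}^Q\end{pmatrix}N'.
\]
The identity $(CC^*)C=C(C^*C)$ gives $N'C=CN$, which proves (1).

Let $\epsilon=\det N=\xi\ol{\xi}+s\ol{s}\in\fq$. The matrices $C^*C$ and $CC^*$ have the same characteristic polynomial, so $\det N=\det N'$. By \eqref{3:N} this says $\epsilon=\epsilon^Q$, whence $\epsilon\in\ftwo$. As $m$ is odd,
\[\epsilon=\Tr_1^m(\epsilon)=\Tr_1^m(\xi\ol{\xi})+\Tr_1^m(s\ol{s})=1+i.\]
Since $N$ has trace $\xi+\ol{\xi}=1$, the Cayley--Hamilton theorem gives $N^2+N=\epsilon I$, which proves (2).
\end{proof}

\section{Reducing $\ffc$ to a power function} \label{sec4}

From now on let $r=2^{m+k}$, which is a power of $4$. Consider the rings $A_0=\fqq$ and $A_1=\fq\times\fq$.

\begin{lem} \label{lem-power}
If $\uc\in\Gamma_i$, then $\ffc$ is linearly equivalent to the map $G(a)=a^{r+1}$ on $A_i$.
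\end{lem}

\begin{proof}
Let $T$ be as in Lemma \ref{lem-T}. The ring of endomorphisms $A=\fq+\fq T$ is isomorphic to $\fq[X]/(X^2+X+1+i)$. This is isomorphic to $A_i$, because $X^2+X+1$ is irreducible over $\fq$ for odd $m$, while $X^2+X=X(X+1)$.

We have $T^4=T^2+1+i=T$, so $T^r=T$. Thus an element $a=u+vT$ of $A$ satisfies $a^r=u^Q+v^QT$, and Lemma \ref{lem-T}(1) gives
\begin{equation} \label{4:adj}
S(a(x),y)=u^QS(x,y)+v^QS(x,T(y))=S(x,a^r(y)).
\end{equation}
Since $T$ is not a scalar, there is $e\in\fqq$ such that $e,T(e)$ is an $\fq$-basis of $\fqq$. Define $\fq$-linear maps $L_1,L_2:A\to\fqq$ by
\[L_1(a)=a(e),\qquad L_2(a)=S(e,a(e)).\]
Then $L_1$ is bijective, and \eqref{4:adj} with $x=e$ and $y=b(e)$ reads
\begin{equation} \label{4:mult}
S(L_1(a),L_1(b))=L_2(a^rb)\qquad\text{for all } a,b\in A.
\end{equation}
Taking $b=a$ gives $\ffc\circ L_1=L_2\circ G$.

It remains to show that $L_2$ is bijective. If not, its image lies in a line $\gamma\fq$ with $\gamma\ne0$, and by \eqref{4:mult} so do all values of $S$. Hence $\ol{\gamma}\,S(x,y)=\gamma\,\ol{S(x,y)}$ for all $x,y\in\fqq$. Both sides are polynomials in $w=x^Q$ and $y$ of degree less than $q^2$ in each variable, so their coefficients agree. Those of $wy$ and $w\ol{y}$ give $\ol{\gamma}c_3=\gamma\ol{c}_0$ and $\ol{\gamma}c_2=\gamma\ol{c}_1$. Taking norms, we get $c_3\ol{c}_3=c_0\ol{c}_0$ and $c_2\ol{c}_2=c_1\ol{c}_1$. So $\te_1=0$, a contradiction.
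\end{proof}

\section{Proof of Theorem \ref{mainthm}} \label{sec5}

By Lemma \ref{lem-power}, we may replace $\ffc$ by $G(x)=x^{r+1}$ on $A_i$. We have
\begin{equation} \label{5:diff}
G(x)+G(x+a)=a^{r+1}+H_a(x),\qquad\text{where } H_a(x)=x^ra+xa^r.
\end{equation}
The map $H_a$ is additive, so $\max_b\DDT_G(a,b)=\#\ker H_a$. Since $\gcd(m+k,n)=2$, the fixed field of $x\mapsto x^r$ in $\fqq$ is $\ffour$. Therefore, for $a,x\in\fqq$ with $a\neq0$,
\begin{equation} \label{5:ker}
x^ra+xa^r=0\iff x/a\in\ffour.
\end{equation}

\subsection{$\uc\in\Gamma\Longrightarrow\ffc$ is a permutation}

The number $\gcd(r+1,q^2-1)$ divides $\gcd(r^2-1,q^2-1)=4^{\gcd(m+k,m)}-1=3$. It equals $1$ because $r+1\equiv2\pmod 3$. Hence $x^{r+1}$ permutes both $\fqq$ and $\fq$, and so $G$ permutes both $A_0$ and $A_1$. This proves Part (1).

\subsection{$\uc\in\Gamma_1\Longrightarrow\delta(\ffc)=2^{m+1}$}

Let $a=(a_1,a_2)\in\fq\times\fq$ be nonzero. The map $H_a$ acts on each coordinate separately. By \eqref{5:ker} and $\ffour\cap\fq=\ftwo$, its kernel in the $j$-th coordinate has $2$ elements if $a_j\ne0$, while it has $q$ elements if $a_j=0$. Thus $\delta(G)=\max\{4,2q\}=2^{m+1}$, and Lemma \ref{lem-bct} gives Part (3).

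In fact $\beta(G)=2^n$. For $b=(0,1)$, the map $x\mapsto G^{-1}(G(x)+b)$ acts on the second coordinate alone. So it commutes with translation by $a=(1,0)$, which means that $\BCT_G(a,b)=2^n$.

\subsection{$\uc\in\Gamma_0\Longrightarrow\beta(\ffc)=\delta(\ffc)=4$}

Here \eqref{5:ker} gives $\delta(G)=4$, so $\beta(G)\ge4$ by Lemma \ref{lem-bct}. Fix nonzero $a,b\in\fqq$, and let $(x,z)$ be a solution of \eqref{2:bct} for $G$. Then $z\ne0$. Adding the two equations and using \eqref{5:diff}, we find $z^ra+za^r=0$. So $z=wa$ with $w\in\ffour\setminus\{0\}$, and $z^{r+1}=w^2a^{r+1}$. The first equation of \eqref{2:bct} now becomes
\[\frac{b}{a^{r+1}}=w^2\left(1+\left(\frac{x}{z}\right)^r+\frac{x}{z}\right).\]
The trace $\Tr_2^n$ is $\ffour$-linear, takes the same value at $y^r$ as at $y$, and sends $1$ to $1$ since $m$ is odd. Applying it yields
\[\Tr_2^n\left(\frac{b}{a^{r+1}}\right)=w^2.\]
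Hence $z=wa$ is determined by $a$ and $b$, and the number of possible $x$ is at most $\DDT_G(z,b)\le4$. Thus $\beta(G)=4$, which proves Part (2) and finishes the proof of Theorem \ref{mainthm}. \qed

\begin{thebibliography}{99}

\bibitem{Bhargava} M. Bhargava, Higher composition laws I: A new view on Gauss composition, and quadratic generalizations, Ann. of Math. 159(1) (2004), pp. 217--250.

\bibitem{BS} E. Biham, A. Shamir, Differential cryptanalysis of DES-like cryptosystems, J. Cryptology 4(1) (1991), pp. 3--72.

\bibitem{BC} C. Boura, A. Canteaut, On the boomerang uniformity of cryptographic Sboxes, IACR Trans. Symmetric Cryptol. 2018(3), pp. 290--310.

\bibitem{CX} C. H. Chan, M. Xiong, Classification of a class of planar quadrinomials, arXiv:2404.14291.

\bibitem{CHP} C. Cid, T. Huang, T. Peyrin, Y. Sasaki, L. Song, Boomerang Connectivity Table: A new cryptanalysis tool, EUROCRYPT 2018, pp. 683--714, Springer, 2018.

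\bibitem{DZ} Z. Ding, M. E. Zieve, Determination of a class of permutation quadrinomials, Proc. London Math. Soc. 127 (2023), pp. 221--260; arXiv:2203.04216.

\bibitem{Gold} R. Gold, Maximal recursive sequences with 3-valued recursive cross-correlation functions, IEEE Trans. Inf. Theory 14(1) (1968), pp. 154--156.

\bibitem{Gologlu} F. G\"olo\u{g}lu, Classification of fractional projective permutations over finite fields, Finite Fields Appl. 81 (2022), 102027.

\bibitem{LLHQ} K. Li, C. Li, T. Helleseth, L. Qu, Cryptographically strong permutations from the butterfly structure, arXiv:1912.02640.

\bibitem{LQSL} K. Li, L. Qu, B. Sun, C. Li, New results about the boomerang uniformity of permutation polynomials, IEEE Trans. Inf. Theory 65(11) (2019), pp. 7542--7553.

\bibitem{LHXZ} N. Li, Z. Hu, M. Xiong, X. Zeng, $4$-uniform BCT permutations from generalized butterfly structure, arXiv:2001.00464.

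\bibitem{LXZ} N. Li, M. Xiong, X. Zeng, On permutation quadrinomials and $4$-uniform BCT, arXiv:2001.00418.

\bibitem{LX} Y. Li, M. Xiong, Characterization of a class of complete permutation quadrinomials over $\mathbb{F}_{2^{2m}}$, arXiv:2608.30126.

\bibitem{Nyberg} K. Nyberg, Differentially uniform mappings for cryptography, EUROCRYPT'93, LNCS, vol. 765, pp. 55--64, Springer, 1994.

\bibitem{Wagner} D. Wagner, The boomerang attack, FSE 1999, LNCS, vol. 1636, pp. 156--170, Springer, 1999.

\end{thebibliography}
\end{document}
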